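# A Short Correctness Proof of Modal μ-Calculus Formulae for Justness and Fairness

Claude

*Autonomous unpublished manuscript*

**Abstract.** To check a liveness property under an assumption such as justness or weak fairness in the modal μ-calculus, the property and the assumption must be merged into one formula. Spronck, Luttik and Willemse gave a template formula that does this for every feasible, finitely realisable completeness criterion. In this paper, we give a short, self-contained proof of its correctness. We show that such a criterion is a recurrence condition on suffixes, so that a complete path can be assembled in a fixed cyclic order without tracking pending obligations. The proof treats finite and infinite paths alike and does not need a finite state space.

## 1 Introduction

Formulae of the modal μ-calculus [8] are evaluated in states, whereas liveness properties, and the assumptions under which they should hold, concern paths. A typical requirement is that every request is answered on all just paths, or on all weakly fair paths. Such a requirement must be encoded with nested fixpoints, and the verdict of a model checker can be trusted only if the encoding has been proven correct.

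Spronck, Luttik and Willemse [10] provide encodings for a large class of liveness properties. Their central result, Theorem 24, covers all completeness criteria that are *feasible* and *finitely realisable*, including justness, weak fairness and weak hyperfairness. Its proof goes through twelve auxiliary statements. The main difficulty is to build one complete path from the finite paths that the formula promises for individual actions, because following the path for one action may create obligations for others. In [10], this is handled by an induction over sets of pending actions, followed by a limit construction whose finite and infinite outcomes are analysed separately.

We show that pending actions need not be tracked. A finitely realisable criterion says exactly that every suffix of a path *serves* every non-blocking action, in a sense that is preserved when a path is extended at either end. The finite paths can therefore be concatenated in a fixed cyclic order, whichever obligations are open. Allowing these paths to be empty makes the same construction cover terminating runs. The resulting proof consists of two short propositions and one lemma.

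The formula and the theorem are those of [10], and generalise the justness formula of Bouwman, Luttik and Willemse [2]; see [7] for a recent application of model checking under justness. We know of no other proof of the theorem in this generality. The ingredients of ours have classical precedents. Our recurrence condition has the shape of *justice* [9], or generalised Büchi acceptance. Visiting finitely many constraints in turn is the idea behind the fixpoint characterisation of fair paths of Emerson and Lei [4] and the witness construction of Clarke et al. [3]. Cyclic queues also occur in [10], in the proofs on feasibility and strong fairness. Our contribution is the reduction of every finitely realisable criterion to this setting, which removes the bookkeeping from the proof.

Section 2 fixes notation, Section 3 recalls the completeness criteria, and Section 4 states the theorem. Section 5 contains the entire proof. We compare it with the original in Section 6 and conclude in Section 7. The appendices, which the proof of the theorem does not use, derive the feasibility results and the remaining formulae of [10] with the same tools.

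## 2 Preliminaries

### 2.1 Labelled Transition Systems

We fix a labelled transition system (LTS) with a set of states $\mathcal S$, an initial state, a finite set of actions $\mathit{Act}$, and transitions $s\xrightarrow{a}s'$. The set $\mathcal S$ may be infinite. For $\alpha\subseteq\mathit{Act}$, we write $\overline\alpha=\mathit{Act}\setminus\alpha$. An action is *enabled* in $s$ if it labels a transition from $s$.

A *path* is a finite or infinite sequence of consecutive transitions, called *steps*, together with the states they connect. A state *admits* the paths that start in it. An *empty* path consists of a single state; in particular, the final state of a finite path is a suffix of that path. A path is *$\alpha$-free* if none of its steps is labelled with an action in $\alpha$.

Concatenation is written $\pi\cdot\pi'$. If each of the finite paths $\sigma_0,\sigma_1,\dots$ ends where the next begins, then $\sigma_0\cdot\sigma_1\cdots$ is the shortest path having every $\sigma_0\cdots\sigma_k$ as a prefix. It is finite when all but finitely many $\sigma_k$ are empty.

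### 2.2 Modal μ-Calculus

We use the standard syntax and semantics [8]. The set of states satisfying $\phi$ in environment $e$ is $[\![\phi]\!]_e$. The formula $\mu X.\phi$ denotes the intersection of all $U\subseteq\mathcal S$ with $[\![\phi]\!]_{e[X:=U]}\subseteq U$, and $\nu X.\phi$ abbreviates $\neg\mu X.\neg\phi[X:=\neg X]$. Modalities may contain regular expressions over sets of actions, as in [5]. With $Y$ fresh, they are defined by

$$\langle\varepsilon\rangle\phi=\phi,\qquad \langle\alpha\rangle\phi=\bigvee_{a\in\alpha}\langle a\rangle\phi,\qquad \langle R\cdot Q\rangle\phi=\langle R\rangle\langle Q\rangle\phi,$$

$$\langle R+Q\rangle\phi=\langle R\rangle\phi\lor\langle Q\rangle\phi,\qquad \langle R^\star\rangle\phi=\mu Y.(\langle R\rangle Y\lor\phi),\qquad [R]\phi=\neg\langle R\rangle\neg\phi.$$

A finite path *matches* $R$ if its sequence of actions is in the language of $R$. We need two standard facts.

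- **(S1)** A state satisfies $\nu X.\phi$ if, and only if, it lies in a *post-fixed* set, that is, a set $U$ with $U\subseteq[\![\phi]\!]_{e[X:=U]}$.
- **(S2)** A state satisfies $\langle R\rangle\phi$ if, and only if, it admits a path that matches $R$ and ends in a state satisfying $\phi$.

Fact (S1) is the definition of $\mu$, complemented. Fact (S2) follows by induction on $R$. For $R^\star$, the states with an $R^\star$-path into $[\![\phi]\!]_e$ form a set that includes $[\![\phi]\!]_e$ and is closed under $R$-predecessors. It is the least such set, by induction on the number of repetitions.

## 3 Completeness Criteria

A completeness criterion is a predicate that selects the paths regarded as actual runs. The definitions in this section are taken from [10]; see [6] for background.

### 3.1 Progress, Justness and Fairness

Fix a set $\mathcal B\subseteq\mathit{Act}$ of *blocking* actions. A state is *$\mathcal B$-locked* if it enables no action in $\overline{\mathcal B}$. A path is *$\mathcal B$-progressing* if it is infinite or its final state is $\mathcal B$-locked. An action is *$\mathcal B$-reachable* from $s$ if some $\mathcal B$-free path leads from $s$ to a state enabling it.

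Justness refers to a *concurrency relation*. This is an irreflexive relation $\smile$ on actions such that an enabled action $a$ remains enabled along any path whose actions $b$ all satisfy $a\smile b$.

**Definition 1.** A path satisfies the criterion named below if, for each of its suffixes $\pi'$ and each $a\in\overline{\mathcal B}$, the stated condition holds.

- *Justness* (JA): if $a$ is enabled in the first state of $\pi'$, then some $b$ with $a\not\smile b$ occurs on $\pi'$.
- *Weak fairness* (WFA): if $a$ is enabled in all states of $\pi'$, then $a$ occurs on $\pi'$.
- *Strong fairness* (SFA): if every suffix of $\pi'$ has a state enabling $a$, then $a$ occurs on $\pi'$.

*Weak* and *strong hyperfairness* (WHFA and SHFA) are obtained from WFA and SFA by replacing enabledness with $\mathcal B$-reachability.

### 3.2 Finitely Realisable Predicates

**Definition 2.** A path predicate $P$ is *finitely realisable* if there are closed formulae $\phi_{on}(a)$ and $\phi_{of}(a)$ and sets of actions $\alpha_{el}(a)$, for $a\in\overline{\mathcal B}$, with the following properties.

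1. *Invariant.* A path satisfies $P$ if, and only if, for all $a\in\overline{\mathcal B}$, each suffix whose first state satisfies $\phi_{on}(a)$ contains an action in $\alpha_{el}(a)$ or a state satisfying $\phi_{of}(a)$.
2. *Locking.* A state is $\mathcal B$-locked if, and only if, it satisfies none of the formulae $\phi_{on}(a)$.
3. *Exclusive.* No state satisfies both $\phi_{on}(a)$ and $\phi_{of}(a)$.
4. *Persistent.* If a finite path starts in a state satisfying $\phi_{on}(a)$, and contains neither an action in $\alpha_{el}(a)$ nor a state satisfying $\phi_{of}(a)$, then its final state satisfies $\phi_{on}(a)$.

**Definition 3** ([1]). A path predicate is *feasible* if, in every LTS, each finite path is a prefix of a path satisfying the predicate.

## 4 Template Formula

A liveness property is specified by the shape of its counterexamples. The parameters are a regular expression $\rho$, a set $\alpha_f$ of forbidden actions, and a set $\alpha_e$ of actions that end the prohibition.

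**Definition 4.** A path *avoids $\alpha_f$ until $\alpha_e$* if it is $\alpha_f$-free, or begins with a finite $\alpha_f$-free path followed by an $\alpha_e$-step. A path is *$(\rho,\alpha_f,\alpha_e)$-violating*, or simply *violating*, if it can be written as $\pi_{pre}\cdot\pi_{suf}$, where $\pi_{pre}$ matches $\rho$ and $\pi_{suf}$ avoids $\alpha_f$ until $\alpha_e$.

The definition in [10] refers to the first $\alpha_e$-step. This is equivalent: if the path before some $\alpha_e$-step is $\alpha_f$-free, then so is the path before the first one.

The template formula of [10] is

$$\neg\langle\rho\rangle\,\nu X.\bigwedge_{a\in\overline{\mathcal B}}\Big(\phi_{on}(a)\Rightarrow\langle\overline{\alpha_f}^{\,\star}\rangle\big(\langle\alpha_e\rangle\mathit{tt}\lor(\phi_{of}(a)\land X)\lor\langle\alpha_{el}(a)\setminus\alpha_f\rangle X\big)\Big).\tag{1}$$

**Theorem 5.** *Let $P$ be feasible and finitely realisable, with $\phi_{on}$, $\phi_{of}$ and $\alpha_{el}$ as in Definition 2. A state satisfies Formula 1 if, and only if, it admits no $\mathcal B$-progressing path that satisfies $P$ and is $(\rho,\alpha_f,\alpha_e)$-violating.*

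Applied to the initial state, this is [10, Theorem 24]. A concurrency relation, if present, matters only through $P$ and its three mappings.

**Corollary 6.** *The equivalence of Theorem 5 holds for WFA, WHFA and JA, with the following instantiations.*

| $P$ | $\phi_{on}(a)$ | $\phi_{of}(a)$ | $\alpha_{el}(a)$ |
|---|---|---|---|
| WFA | $\langle a\rangle\mathit{tt}$ | $[a]\mathit{ff}$ | $\{a\}$ |
| WHFA | $\langle\overline{\mathcal B}^\star\cdot a\rangle\mathit{tt}$ | $[\overline{\mathcal B}^\star\cdot a]\mathit{ff}$ | $\{a\}$ |
| JA | $\langle a\rangle\mathit{tt}$ | $\mathit{ff}$ | $\{b\mid a\not\smile b\}$ |

## 5 Correctness of the Formula

We fix $\rho$, $\alpha_f$, $\alpha_e$ and a predicate $P$ as in Theorem 5.

### 5.1 Supporting Propositions

**Definition 7.** A path *serves* $a\in\overline{\mathcal B}$ if it contains an action in $\alpha_{el}(a)$ or a state that does not satisfy $\phi_{on}(a)$.

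A path that serves $a$ still does so when it is extended at either end.

**Proposition 8.** *A path satisfies $P$ if, and only if, each of its suffixes serves every $a\in\overline{\mathcal B}$. Consequently:*

- *(a) every path satisfying $P$ is $\mathcal B$-progressing;*
- *(b) a path $\pi'\cdot\pi$ satisfies $P$ if, and only if, $\pi$ does.*

*Proof.* Suppose a suffix does not serve $a$. Then it is $\alpha_{el}(a)$-free and all its states satisfy $\phi_{on}(a)$. By the exclusive property, none satisfies $\phi_{of}(a)$, so the path fails $P$ by the invariant property.

Conversely, suppose the path fails $P$. For some $a$, it has a suffix that starts in a state satisfying $\phi_{on}(a)$ and contains neither an action in $\alpha_{el}(a)$ nor a state satisfying $\phi_{of}(a)$. By the persistent property, all states of this suffix satisfy $\phi_{on}(a)$, so it does not serve $a$.

For (a), apply the characterisation to the suffix consisting of the final state, if there is one, and use the locking property. For (b), note that the suffixes of $\pi'\cdot\pi$ are those of $\pi$, together with paths that contain $\pi$. ∎

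**Proposition 9.** *Let $A$ be a finite set and $U\subseteq\mathcal S$. For each $u\in U$ and $a\in A$, let $\sigma(u,a)$ be a finite, possibly empty, path from $u$ to a state in $U$. Then every $s\in U$ admits a concatenation of these paths in which each suffix contains, for every $a\in A$, some $\sigma(u,a)$.*

*Proof.* If $A=\emptyset$, take the empty path. Otherwise, let $a_0,a_1,\dots$ run through $A$ cyclically. Put $u_0=s$ and $\sigma_k=\sigma(u_k,a_k)$, where $u_{k+1}$ is the final state of $\sigma_k$. The starting positions of the $\sigma_k$ in $\pi=\sigma_0\cdot\sigma_1\cdots$ tend to the length of $\pi$, whether that is finite or infinite. Hence each suffix of $\pi$ contains $\sigma_k$ for all sufficiently large $k$. ∎

### 5.2 Proof of Theorem 5

Write Formula 1 as $\neg\langle\rho\rangle\mathit{invariant}$. A *witness* is a path that satisfies $P$ and avoids $\alpha_f$ until $\alpha_e$. A state is *exiting* if it admits a finite $\alpha_f$-free path followed by an $\alpha_e$-step. By (S2), a set $U$ is post-fixed for $\mathit{invariant}$ exactly when the following holds.

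> $(\ast)$ If $u\in U$ is not exiting and satisfies $\phi_{on}(a)$, with $a\in\overline{\mathcal B}$, then there is an $\alpha_f$-free path from $u$ to a state in $U$ whose final state satisfies $\phi_{of}(a)$ or whose last action is in $\alpha_{el}(a)$.

**Lemma 10.** *A state satisfies $\mathit{invariant}$ if, and only if, it admits a witness.*

*Proof.* For the "if" direction, by (S1) it suffices to check $(\ast)$ for the set $U$ of states that admit a witness. Let $u\in U$ be non-exiting, with witness $\pi$. Then $\pi$ is $\alpha_f$-free. By Proposition 8(b), all its suffixes are witnesses, so all its states lie in $U$. If $u$ satisfies $\phi_{on}(a)$, the invariant property gives a prefix of $\pi$ as required by $(\ast)$.

For the "only if" direction, let $s$ lie in a set $V$ satisfying $(\ast)$. If $s$ is exiting, take an $\alpha_f$-free path from $s$ followed by an $\alpha_e$-step, and extend it to a witness by feasibility.

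Otherwise, $s$ lies in the set $U$ of non-exiting states of $V$. An $\alpha_f$-free path from a non-exiting state ends in a non-exiting state, so $U$ also satisfies $(\ast)$. Hence, for all $u\in U$ and $a\in\overline{\mathcal B}$, there is an $\alpha_f$-free path $\sigma(u,a)$ from $u$ into $U$ that serves $a$. Indeed, if $u$ does not satisfy $\phi_{on}(a)$, take the empty path. If it does, take the path given by $(\ast)$, which serves $a$ by the exclusive property. Proposition 9 now gives an $\alpha_f$-free path from $s$ in which each suffix serves every $a\in\overline{\mathcal B}$. By Proposition 8, this path is a witness. ∎

*Proof of Theorem 5.* By (S2) and Lemma 10, a state satisfies $\langle\rho\rangle\mathit{invariant}$ if, and only if, it admits a path $\pi_{pre}\cdot\pi_{suf}$ in which $\pi_{pre}$ matches $\rho$ and $\pi_{suf}$ is a witness. By Proposition 8(b), these are exactly the violating paths that satisfy $P$. By Proposition 8(a), all of them are $\mathcal B$-progressing. Negating both sides gives the theorem. ∎

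### 5.3 Proof of the WFA, WHFA and JA Formulae

*Proof of Corollary 6.* The three criteria are feasible by Proposition 13 in Appendix A, so it remains to check Definition 2.

For WFA and WHFA, $\phi_{of}(a)$ is the negation of $\phi_{on}(a)$. This gives the exclusive and persistent properties, and makes the invariant property a restatement of Definition 1. For JA, the invariant property is the definition, the exclusive property is trivial, and the persistent property holds because $\smile$ is a concurrency relation.

The locking property is immediate for WFA and JA. For WHFA, a path matching $\overline{\mathcal B}^\star\cdot a$ with $a\in\overline{\mathcal B}$ begins with a non-blocking action. So a state admits such a path for some $a\in\overline{\mathcal B}$ exactly when it is not $\mathcal B$-locked. ∎

## 6 Discussion

The main saving over [10] is in the construction of the path. There, Lemma 52 proves by induction that all actions that are on in a given state can be eliminated along one non-empty path. Lemma 53 iterates this and distinguishes whether the iteration terminates. For an infinite iteration, it also accounts for actions that are switched on halfway through a round. Here, persistence is used once, in Proposition 8. After that, the schedule does not depend on which actions are on, and termination needs no separate treatment. Proposition 8 also replaces Propositions 46–49 of [10].

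The other savings are routine. Fact (S2) takes the place of the analysis of fixpoint approximants, and (S1) makes it unnecessary to show that the states admitting a witness form a fixed point. The one inclusion that remains, the "if" direction of Lemma 10, is argued essentially as in [10, Lemma 51].

The proof also shows which hypotheses matter. Finiteness of $\mathcal S$, assumed in [10], is never used. Feasibility is used only for exiting states, so it can be omitted when $\alpha_e=\emptyset$. It cannot be omitted in general.

**Example 11.** Take a single state with an $a$-loop, and $\mathcal B=\emptyset$. Let $P$ be defined by the invariant property from $\phi_{on}(a)=\langle a\rangle\mathit{tt}$, $\phi_{of}(a)=[a]\mathit{ff}$ and $\alpha_{el}(a)=\emptyset$. Then $P$ is finitely realisable, and no path satisfies it. Yet Formula 1 is false for $\rho=\varepsilon$, $\alpha_f=\emptyset$ and $\alpha_e=\{a\}$, because the state is exiting.

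## 7 Conclusion

We have proven the generic template formula of [10] correct by recognising finitely realisable predicates as recurrence conditions and meeting these conditions in cyclic order. The argument applies to every LTS with finitely many actions. Since it maintains no queue or set of obligations, it may be a convenient basis for the mechanisation proposed in [10].

## Appendix A: Proofs of Feasibility

One application of Proposition 9 gives the feasibility of all criteria in Section 3.1. We start from a reformulation of the strong criteria used in [10] and, for strong fairness, in [11]. Put $\delta(a)=[a]\mathit{ff}$ for SFA and $\delta(a)=[\overline{\mathcal B}^\star\cdot a]\mathit{ff}$ for SHFA. As in Section 5.3, in both cases a state is $\mathcal B$-locked exactly when it satisfies $\delta(a)$ for all $a\in\overline{\mathcal B}$.

**Proposition 12.** *A path satisfies SFA, respectively SHFA, if, and only if, every $a\in\overline{\mathcal B}$ occurs infinitely often on it or has $\delta(a)$ true throughout some suffix. In particular, both criteria are unaffected by finite prefixes, and a finite path satisfies them exactly when it is $\mathcal B$-progressing.*

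*Proof.* The premise in Definition 1 does not depend on the choice of $\pi'$: it says that $\delta(a)$ holds throughout no suffix of the path. The conclusion holds for all $\pi'$ exactly when $a$ occurs infinitely often. On a finite path, the resulting condition says that the final state satisfies every $\delta(a)$. ∎

**Proposition 13.** *SHFA, SFA, WHFA, WFA, JA and $\mathcal B$-progress are feasible.*

*Proof.* As in [10], we extend a path using non-blocking actions only. For $u\in\mathcal S$ and $a\in\overline{\mathcal B}$, let $\sigma(u,a)$ be a $\mathcal B$-free path from $u$ ending with an $a$-step if there is one, and the empty path otherwise. Apply Proposition 9, with $U=\mathcal S$ and $A=\overline{\mathcal B}$, at the final state of a given finite path. This yields a $\mathcal B$-free continuation $\pi$.

If $a\in\overline{\mathcal B}$ occurs only finitely often on $\pi$, then some suffix without $a$ contains a path $\sigma(u,a)$, which must be empty. So $a$ is not $\mathcal B$-reachable from $u$. Since $\pi$ is $\mathcal B$-free, it is not $\mathcal B$-reachable from any later state either. By Proposition 12, the extended path satisfies SHFA and is $\mathcal B$-progressing.

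By Definition 1, SHFA implies SFA and WHFA, and each of these implies WFA. Finally, WFA implies JA. If $a\in\overline{\mathcal B}$ were enabled and never followed by any $b$ with $a\not\smile b$, it would remain enabled and hence occur, although $a\not\smile a$. ∎

## Appendix B: Correctness of the Remaining Formulae

We prove Theorems 21, 28 and 29 of [10], whose formulae are not instances of Formula 1.

### B.1 Proof of the Progress Formula

**Theorem 14.** *A state satisfies $\neg\langle\rho\rangle\nu X.(\langle\alpha_e\rangle\mathit{tt}\lor[\overline{\mathcal B}]\mathit{ff}\lor\langle\overline{\alpha_f}\rangle X)$ if, and only if, it admits no $\mathcal B$-progressing violating path.*

*Proof.* Progress is unaffected by finite prefixes. By (S2), it therefore suffices to show that the fixpoint holds exactly in the states admitting a $\mathcal B$-progressing path that avoids $\alpha_f$ until $\alpha_e$.

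Such a path is empty and starts in a $\mathcal B$-locked state, or starts with an $\alpha_e$-step, or consists of an $\overline{\alpha_f}$-step followed by a path of the same kind. So these states form a post-fixed set.

Conversely, from a state in a post-fixed set, follow $\overline{\alpha_f}$-steps inside the set until a state is reached that is $\mathcal B$-locked or enables an action in $\alpha_e$. If this never happens, or the state is $\mathcal B$-locked, we have the required path. Otherwise, take the $\alpha_e$-step and extend the path by Proposition 13. ∎

### B.2 Proof of the SFA and SHFA Formulae

Let $\delta$ be as in Appendix A. For $F\subseteq\overline{\mathcal B}$, put $\delta_F=\bigwedge_{b\in\overline{\mathcal B}\setminus F}\delta(b)$ and

$$\mathit{invariant}(F)=\nu X.\bigwedge_{a\in F}\mu W.\big(\delta_F\land(\langle\{a\}\setminus\alpha_f\rangle X\lor\langle\overline{\alpha_f}\rangle W)\big).$$

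The formulae of [10] for SFA and SHFA are the two instances of

$$\neg\langle\rho\cdot\overline{\alpha_f}^{\,\star}\rangle\Big(\langle\alpha_e\rangle\mathit{tt}\lor[\overline{\mathcal B}]\mathit{ff}\lor\bigvee_{\emptyset\ne F\subseteq\overline{\mathcal B}}\mathit{invariant}(F)\Big).\tag{2}$$

**Lemma 15.** *For $F\neq\emptyset$, a state satisfies $\mathit{invariant}(F)$ if, and only if, it admits an $\alpha_f$-free path on which $\delta_F$ holds throughout and every $a\in F$ occurs infinitely often.*

*Proof.* Interpret $X$ as a set $U$. The least fixpoint for $a$ holds exactly in the states admitting a finite $\alpha_f$-free path that ends with an $a$-step into $U$ and satisfies $\delta_F$ at the source of every step. Indeed, the set of these states is closed under the body of the fixpoint, and it lies in every such closed set by induction on the length of the path.

The states admitting a path as in the lemma therefore form a post-fixed set: cut the path after its first $a$-step. Conversely, given a post-fixed set $U$, apply Proposition 9 to the finite paths just described, with $A=F$. The resulting path is $\alpha_f$-free and contains every $a\in F$ in every suffix. It is thus infinite, so each of its states is the source of a step and satisfies $\delta_F$. ∎

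**Theorem 16.** *A state satisfies Formula 2 if, and only if, it admits no $\mathcal B$-progressing violating path that satisfies SFA, respectively SHFA.*

*Proof.* Suppose Formula 2 fails. Then a path matching $\rho\cdot\overline{\alpha_f}^{\,\star}$ leads to a state satisfying one of the three disjuncts. In the first case, continue with an $\alpha_e$-step and extend by Proposition 13. In the second, stop. In the third, continue with the path of Lemma 15. Each time the result is violating, and by Proposition 12 it satisfies the criterion and is $\mathcal B$-progressing.

Conversely, let $\pi_{pre}\cdot\pi_{suf}$ be a violating path that satisfies the criterion. If $\pi_{suf}$ begins with an $\alpha_f$-free path followed by an $\alpha_e$-step, the source of that step satisfies the first disjunct. Otherwise $\pi_{suf}$ is $\alpha_f$-free; let $F$ be the set of non-blocking actions occurring infinitely often on it. By Proposition 12 and finiteness of $\mathit{Act}$, the formula $\delta_F$ holds throughout some suffix of $\pi_{suf}$. The first state of that suffix is $\mathcal B$-locked if $F=\emptyset$, and satisfies $\mathit{invariant}(F)$ otherwise, by Lemma 15. In all cases, Formula 2 fails by (S2). ∎
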